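# A short proof that recursively squeezable sets are squeezable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ancel proved that recursively squeezable subsets of a compact metric space are squeezable. It follows that null decompositions into such sets shrink, with no bound on filtration lengths. We give a direct proof that needs neither his squashable sets nor his controlled infinite composition. The squeezing homeomorphism is a product of four homeomorphisms, and the estimates come from one observation: having small images on the fibres of a map is an open condition. The same proof allows a whole null family to be collapsed at each stage of the recursion.

## 1. Introduction

### Definitions

Throughout, $(X,d)$ is a compact metric space, maps are continuous, and distances between maps are uniform distances. For open $U\subset X$, let $H(U)$ be the group of homeomorphisms of $X$ that are the identity off $U$.

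A *null family* $\mathcal G$ is a collection of pairwise disjoint nonempty compact subsets of $X$ such that, for each $\delta>0$, only finitely many members have diameter $\ge\delta$. Adding the remaining points as singletons gives a *null decomposition*, whose quotient map we write $\pi:X\to X/\mathcal G$. Such a decomposition is upper semicontinuous, and $X/\mathcal G$ is compact and metrizable [D, §2]. We fix a metric on each quotient.

The family $\mathcal G$ is *strongly shrinkable* if, for every open $U$ containing its non-singleton members and every $\delta>0$, some $h\in H(U)$ satisfies
$$\operatorname{diam}h(G)<\delta\ \text{ for all }G\in\mathcal G,\qquad \operatorname{dist}(\pi h^{-1},\pi)<\delta. \tag{1}$$

Following [A], a nonempty compact set $A\subset X$ is *squeezable* if, for every null family $\mathcal G$ with $A\in\mathcal G$, every open $U\supset A$ and every $\delta>0$, there is $h\in H(U)$ such that

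- $\operatorname{diam}h(A)<\delta$, and
- for each $G\in\mathcal G$, either $\operatorname{diam}h(G)<\delta$ or $h$ fixes $G$ pointwise.

By uniform continuity, homeomorphisms between compact metric spaces carry squeezable sets to squeezable sets.

A compact set $A\subset X$ is *starlike-equivalent* if some homeomorphism from an open neighbourhood of $A$ onto an open subset of $\mathbb R^n$ carries $A$ to a starlike set.

The set $A$ is *recursively squeezable* if there are compact sets $A_1\subset\dots\subset A_k=A$ such that $A_1$ is squeezable in $X$ and $A_i/A_{i-1}$ is squeezable in $X/A_{i-1}$ for $2\le i\le k$. The number $k-1$ is the *filtration length*. *Recursively starlike-equivalent* sets are defined in the same way.

### Known results

Two classical results underlie the subject.

**Bing's shrinking theorem** ([Bi], in the form of [E]). *If $\mathcal G$ is strongly shrinkable and $U$ is an open set containing its non-singleton members, then $\pi$ is a uniform limit of homeomorphisms $X\to X/\mathcal G$ that agree with $\pi$ off $U$.*

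A quotient map with this property for all such $U$ is called a *strong near homeomorphism*.

**Bean's lemma** ([Be]; see also [D, §8]). *Starlike-equivalent sets are squeezable.*

The earlier papers [MOR] and [A] quote both results. For completeness we prove both in the appendix.

Null decompositions into recursively starlike-equivalent sets arise in the topology of 4-manifolds [F, FQ]. Meier, Orson and Ray [MOR] proved that they shrink when the filtration lengths are uniformly bounded. Ancel removed the bound.

**Theorem 1** (Ancel [A]). *Every recursively squeezable subset of $X$ is squeezable. Every null decomposition of $X$ whose non-singleton elements are recursively squeezable is strongly shrinkable, and its quotient map is a strong near homeomorphism. In particular, this holds when those elements are recursively starlike-equivalent.*

Ancel's is the only earlier proof known to me. He introduces a second class of sets, the *squashable* ones, which can be collapsed to a point by a limit of homeomorphisms while a given null decomposition is kept under control. He then proves three implications: squeezable implies squashable, recursively squashable implies squashable, and squashable implies squeezable. The first is the main technical step. It composes infinitely many squeezes, with inductively chosen neighbourhoods and tolerances, and follows every decomposition element through to the limit.

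### What is new

We replace these three implications by one short argument, which proves the following more general statement.

**Theorem 2.** *Let $A\subset X$ be compact, let $\mathcal B$ be a null family of squeezable subsets of $X$ contained in $A$, and let $p:X\to X/\mathcal B$ be the quotient map. If $p(A)$ is squeezable in $X/\mathcal B$, then $A$ is squeezable in $X$.*

Theorem 1 needs only the case in which $\mathcal B$ has one member. The general case costs nothing extra.

Like Ancel, we identify the quotient with $X$ and then squeeze the image of $A$. The difficulty is to find an identification that keeps the small elements of the surrounding decomposition small. The new point is that this requires no special construction. If $g$ is a single squeeze of $\mathcal B$ that keeps those elements small, then $g\varphi^{-1}$ is such an identification for *every* homeomorphism $\varphi$ close enough to $p$.

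Bing's theorem supplies $\varphi$. It is applied to $\mathcal B$ alone, without reference to the surrounding decomposition. Thus the only limiting construction left is the one in Bing's theorem, which is needed in any case to pass from shrinkability to near homeomorphisms.

## 2. Two elementary lemmas

The first lemma is a version, for pairs of maps, of the familiar fact that $\varepsilon$-maps form an open set.

**Lemma 3.** *Let $a:X\to X$ and $b:X\to Y$ be maps, with $Y$ metric. Suppose $a$ carries every fibre of $b$ to a set of diameter $<\delta$. Then the same holds for every pair of maps sufficiently close to $(a,b)$.*

*Proof.* Otherwise there are maps $a_j\to a$ and $b_j\to b$, and points $x_j,y_j$, with $b_j(x_j)=b_j(y_j)$ and $d(a_j(x_j),a_j(y_j))\ge\delta$. Pass to a subsequence along which $x_j\to x$ and $y_j\to y$. Then $b(x)=b(y)$ and $d(a(x),a(y))\ge\delta$, a contradiction. ∎

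The second is the standard argument of squeezing the finitely many large members separately (compare [A, Theorem 1]).

**Lemma 4.** *Let $\mathcal G$ be a null family whose members of diameter $\ge\delta$ are squeezable and lie in the open set $U$. Then some $h\in H(U)$ satisfies (1).*

*Proof.* Let $G_1,\dots,G_k$ be those members. Choose pairwise disjoint open neighbourhoods $V_i$ of the points $\pi(G_i)$, each of diameter $<\delta$, and put $W_i=\pi^{-1}(V_i)$. Let $h_i\in H(U\cap W_i)$ be given by the squeezability of $G_i$, applied to $\mathcal G$ and $\delta$. Put $h=h_1\cdots h_k$.

The homeomorphism $h$ preserves each $W_i$ and fixes all other points, so $\operatorname{dist}(\pi h^{-1},\pi)<\delta$. Each $G\in\mathcal G$ either misses all the $W_i$ or lies in one of them, where $h=h_i$. Hence either $\operatorname{diam}h(G)<\delta$, or $h$ fixes $G$ and $G$ is none of the $G_i$. In the latter case $\operatorname{diam}h(G)=\operatorname{diam}G<\delta$ as well. ∎

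In particular, a null family whose non-singleton members are squeezable is strongly shrinkable.

## 3. Proofs of the theorems

**Proof of Theorem 2.** Let $\mathcal G\ni A$, $U\supset A$ and $\delta>0$ be given. Call a set *small* if its diameter is $<\delta$, and let $\mathcal N$ consist of the small members of $\mathcal G\setminus\{A\}$. Delete from $U$ the finitely many other members of $\mathcal G\setminus\{A\}$, so that $H(U)$ fixes them pointwise. It now suffices to find $h\in H(U)$ carrying every member of $\mathcal N\cup\{A\}$ to a small set.

Let $\Phi$ be the set of homeomorphisms $X\to X/\mathcal B$ that agree with $p$ off $U$. By Lemma 4 and Bing's theorem, $p$ lies in the closure of $\Phi$. We shall take
$$h=f\,g\,\varphi^{-1}\psi,\qquad f,g\in H(U),\quad \varphi,\psi\in\Phi .$$
Every such product lies in $H(U)$. We choose the factors in the order $g,\varphi,f,\psi$.

*Choice of $g$.* By Lemma 4, some $g\in H(U)$ carries every member of the null family $\mathcal N\cup\mathcal B$ to a small set.

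*Choice of $\varphi$.* Factor the quotient map $X\to X/(\mathcal N\cup\mathcal B)$ as $rp$. Then $g$ carries the fibres of $rp$ to small sets. By Lemma 3, it also carries the fibres of $r\varphi$ to small sets, provided $\varphi\in\Phi$ is close enough to $p$. For $G\in\mathcal N$, the set $p(G)$ is a fibre of $r$, so $\varphi^{-1}p(G)$ is a fibre of $r\varphi$. Therefore the map
$$q=g\varphi^{-1}p:X\to X$$
carries every member of $\mathcal N$ to a small set.

*Choice of $f$.* The map $q$ is uniformly continuous, and it identifies two distinct points only if both lie in $A$. So the sets $q(G)$, for $G\in\mathcal N\cup\{A\}$, form a null family. Since $q$ is the identity off $U$, it also follows that $q(A)\subset U$. Moreover, $q(A)$ is squeezable, being the image of $p(A)$ under the homeomorphism $g\varphi^{-1}$. All other members of this family are small. By Lemma 4, there is $f\in H(U)$ such that $fq$ carries every member of $\mathcal N\cup\{A\}$ to a small set.

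*Choice of $\psi$.* Thus $fg\varphi^{-1}p$ carries the fibres of $X\to X/(\mathcal N\cup\{A\})$ to small sets. By Lemma 3, so does $h=fg\varphi^{-1}\psi$, provided $\psi\in\Phi$ is close enough to $p$. ∎

**Proof of Theorem 1.** Let $A_1\subset\dots\subset A_k=A$ exhibit $A$ as recursively squeezable. Theorem 2 with $\mathcal B=\{A_{i-1}\}$ shows inductively that each $A_i$ is squeezable in $X$. The statement about decompositions now follows from Lemma 4 and Bing's theorem. By Bean's lemma, recursively starlike-equivalent sets are recursively squeezable. ∎

## Appendix. The two classical results

**Proof of Bing's theorem.** This is Edwards's argument [E]. Let $E$ be the closure of $\{\pi k^{-1}:k\in H(U)\}$ in the complete metric space of maps $X\to X/\mathcal G$. Every member of $E$ is onto and agrees with $\pi$ off $U$. Let $E_n\subset E$ consist of the maps all of whose fibres have diameter $<1/n$. It is open in $E$, by Lemma 3 with $a=\mathrm{id}$.

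It is also dense. Given $k\in H(U)$ and $\delta>0$, take $h\in H(U)$ as in (1). Then $\pi(kh)^{-1}$ is within $\delta$ of $\pi k^{-1}$, and its non-singleton fibres are sets $kh(G)$ with $G\in\mathcal G$. By uniform continuity of $k$, these have diameter $<1/n$ once $\delta$ is small enough.

By Baire's theorem, $\bigcap_nE_n$ is dense in $E$, and $E$ contains $\pi$. The members of this intersection are continuous bijections between compact metric spaces, hence homeomorphisms. ∎

**Proof of Bean's lemma.** This is the classical radial squeeze, written as one formula. Let $\mathcal G\ni A$, $U$ and $\delta$ be given. After making $U$ smaller, identify it with an open subset of $\mathbb R^n$ in which $A$ is starlike about $0$. Let $s(x)$ be the Euclidean distance from $x$ to $A$, and put $K_t=\{x\in\mathbb R^n:s(x)\le t\}$.

Fix $T>0$ with $K_T\subset U$. Choose $\varepsilon>0$ so that subsets of $K_T$ of Euclidean diameter $\le3\varepsilon$ have $d$-diameter $<\delta$. Choose an integer $m\ge2$ with $|x|\le m\varepsilon$ on $K_T$. Then choose successively
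$$T=t_{m+1}>t_m>\dots>t_1>t_0=0$$
so that:

- for $1\le i\le m$, each member of $\mathcal G$ meeting $K_{t_i}$ lies in $K_{t_{i+1}}$;
- each member other than $A$ meeting $K_{t_m}$ has Euclidean diameter $<\varepsilon$.

The first condition can be met by upper semicontinuity. The second can be met because only finitely many members inside $K_T$ have Euclidean diameter $\ge\varepsilon$.

Let $\lambda:[0,\infty)\to[1/m,1]$ be continuous and nondecreasing, with $\lambda(t_i)=i/m$ for $1\le i\le m$. Put
$$h(x)=\lambda(s(x))\,x .$$
For $0\le c\le1$ we have $cA\subset A$, so $s(cx)\le c\,s(x)\le s(x)$. Hence $h$ is strictly increasing along each ray from $0$. It is continuous, fixes $0$, and is the identity off the compact set $K_{t_m}$. It therefore defines an element of $H(U)$ that preserves $K_T$.

The set $h(A)=\frac1mA$ has Euclidean diameter $\le2\varepsilon$. Members missing $K_{t_m}$ are fixed pointwise. For any other member $G\ne A$, let $i\ge1$ be least such that $G$ meets $K_{t_i}$. Then $s(G)\subset[t_{i-1},t_{i+1}]$, so $\lambda\circ s$ varies by at most $2/m$ on $G$. For $x,y\in G$ we obtain
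$$|h(x)-h(y)|\le|x-y|+\tfrac2m|y|\le3\varepsilon .$$
Thus $h(A)$ and all these sets $h(G)$ have $d$-diameter $<\delta$. ∎
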